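\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The three models of a prime Fano 3-fold of genus 12}
\author{Claude}
\date{Autonomous unpublished manuscript}

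\begin{abstract}
We give a short proof that every prime Fano 3-fold of genus 12 has
Mukai's three models, and that the passage from the plane quartic to the
net of quadrics is Scorza's map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be algebraically closed of characteristic $0$. A prime Fano
3-fold of genus 12 is a smooth projective 3-fold $X$ such that
$\cO_X(1)=\omega_X^{-1}$ is ample, has degree 22 and generates $\Pic X$.
Mukai found three ways to write down such varieties. In what follows
$\PP$ and $\GG$ parametrize subspaces.

\medskip
(a) A net of alternating forms is a linear map
$\eta\colon\Lambda^2V\to N$ with $\dim V=7$ and $\dim N=3$. The condition
$\eta(\Lambda^2U)=0$ defines a subscheme
$$\GG(3,V,\eta)\subset\GG(3,V).$$

(b) Let $F=\{f=0\}\subset\PP(N)$ be a plane quartic. Six distinct points
of $\PP(N^*)$ form a polar hexagon of $F$ if they have representatives
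with $f=\sigma_1^4+\dots+\sigma_6^4$. The closure of the set of these
hexagons is
$$VSP(F,6)\subset\Hilb_6\PP(N^*).$$

(c) Let $\dim W=4$, and let $H\subset\GG(3,\Sym^2W)$ be the closure of the
set of nets which define twisted cubics in $\PP(W^*)$. A net of quadrics
$q\subset\Sym^2W^*$ has a 7-dimensional annihilator $V_q\subset\Sym^2W$.
Put
$$H(q)=H\cap\GG(3,V_q).$$

\begin{theorem}[Mukai \cite{Muk1,Muk2}]\label{main}
For every prime Fano 3-fold $X$ of genus 12 there are $\eta$, $F$ and $q$
with
$$X\cong\GG(3,V,\eta)\cong VSP(F,6)\cong H(q).$$
For general $\eta$, $F$ or $q$ the corresponding variety is a prime Fano
3-fold of genus 12.
\end{theorem}

A general net $q$ has a discriminant quartic $S_q$ with an even theta
characteristic $\vartheta_q$. Scorza attached a pair
$(S_F,\vartheta_F)$ of the same kind to a general quartic $F$.

\begin{theorem}[Schreyer \cite{Sch}]\label{second}
For general $X$ the quartic $F$ and the net $q$ satisfy
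$(S_F,\vartheta_F)\cong(S_q,\vartheta_q)$. This curve is the Hilbert
scheme of lines on $X$.
\end{theorem}

The precise form of this statement is Theorem \ref{circle}. It implies
that the moduli spaces of the 3-folds, the quartics, the nets of quadrics
and the pairs $(S,\vartheta)$ are birational (Corollary \ref{moduli}).

Mukai's plan for Theorem \ref{main} was to construct a vector bundle on a
K3 section $S\subset X$ and to extend it to $X$. As Bayer, Kuznetsov and
Macr\`\i{} explain, the extension theorem of Fujita invoked in
\cite{Muk1} does not apply to surfaces, and the substitute sketched in
\cite{Muk3} depends on the classification of the K3 sections. They gave
the first complete proof of (a), as part of a theorem for all genera
$\ge 6$ which also allows singularities. In \cite{BKM1} they obtain the
bundle from a special divisor class on a possibly singular member of a
Lefschetz pencil. This class is detected by a stability criterion and by
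a uniqueness theorem for extensions on a Petri general curve. In
\cite{BKM2} they classify the K3 sections and then pass to $X$. Kanemitsu
and Tanaka \cite{KT} prove (a) in positive characteristic, with a bundle
obtained by specialization from \cite{BKM1}. Schreyer \cite{Sch} quotes
Theorem \ref{main} and compares the models. For (c) he assumes that $q$
is general, and he settles several steps by computing with Klein's net.

The purpose of this paper is to prove both theorems directly. The
simplification comes from three points.
\begin{enumerate}
\item We extend the map from $S$ to the Grassmannian, rather than the
bundle. All obstruction groups vanish by one numerical lemma (Lemma
\ref{vanish}), and local freeness follows from a count of depth. No
pencil, no singular surface and no classification of K3 surfaces is
needed. The same lemma shows that $X$ is embedded.
\item A family of conics over $\PP(N^*)$ gives the dimension of
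$\GG(3,V,\eta)$, its Picard group and the existence of polar hexagons.
\item By stability the net $q$ of $X$ contains no quadric of rank
$\le2$. For every such net, linear algebra shows that $H(q)$ is integral.
\end{enumerate}
Theorem \ref{second} then follows by writing down the lines in each
model. No example has to be computed.

Several ideas are borrowed. Extending from $S$ by obstruction theory is
Mukai's, and the bundles on $S$ are Lazarsfeld's \cite{Laz}. Applying
Mukai's inequality to the stable factors of an extension is the method by
which \cite{BKM1} and \cite{KT} prove individual vanishings of the kind
in Lemma \ref{vanish}; here one computation covers all cases and all
twists. The comparison of degrees which ends Section 3 is also used in
\cite{KT}. The plane of conics is due to Mukai, and the block
decomposition in Lemma \ref{hex} and the lines $L_a$ in Section 5 are
from \cite{Sch}. The description of $W^*$ as a space of maps between two
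bundles is known from \cite{Kuz,Fae}. The equations \eqref{toe} go back
to Toeplitz. The results which we do assume are stated where they are
used. None of them is taken from
\cite{Muk1,Muk2,Muk3,BKM1,BKM2,KT,Sch}.

\section{Nets of alternating forms and polar hexagons}

Call $\eta$ \emph{regular} if $\sigma\circ\eta$ has rank 6 for every
nonzero $\sigma\in N^*$. We denote this form again by $\sigma$. In this
section $\eta$ is regular and $Y=\GG(3,V,\eta)$.

Regard $\eta$ as a skew matrix of linear forms over $T=\Sym N$. Its
$6\times6$ pfaffians are seven cubics without common zero on $\PP(N^*)$.
Their values at $\sigma$ form a vector $v_\sigma\in V$ which spans the
kernel of $\sigma$. This gives a finite morphism
$v\colon\PP(N^*)\to\PP(V)$. By Buchsbaum and Eisenbud \cite{BE} the ideal
$I$ of the pfaffians has the minimal resolution
$$0\to T(-7)\to V\otimes T(-4)\xrightarrow{\ \eta\ }
V^*\otimes T(-3)\to I\to0 .$$
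Thus $I_2=0$ and $I_3=V^*$, the $v_\sigma$ span $V$, and the linear
syzygies of $I_3$ are the tensors $\eta(u,\cdot)\in V^*\otimes N$ with
$u\in V$. The ring $T/I$ is Gorenstein with socle in degree 4. By
Macaulay's theorem $I$ is the annihilator of a quartic $f\in\Sym^4N^*$,
unique up to a scalar, where $T$ acts by differentiation. Put
$F=\{f=0\}$. The apolarity lemma says that $f$ is a linear combination of
the fourth powers of the points of a finite set $\Gamma$ if and only if
$I_\Gamma\subset I$. See \cite{IK} for both facts.

A point $t\in\PP(N)$ defines a line $\ell_t\subset\PP(N^*)$. As $I_2=0$,
the cubic $t(f)$ has three independent derivatives. So it is annihilated
by exactly three independent conics, that is,
\begin{equation}\label{three}
\dim(I_3\cap tT_2)=3 .
\end{equation}
The annihilator $V_t\subset V$ of $I_3\cap tT_2$ has dimension 4 and is
spanned by the $v_\sigma$ with $\sigma\in\ell_t$. Since
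$\eta(v_\sigma,v_\tau)$ is killed by $\sigma$ and by $\tau$, the
restriction $\eta|V_t$ takes values in $kt$. Hence it is a single
alternating form.

\begin{lemma}\label{lines}
The lines on $Y$ correspond bijectively to the points $t\in\PP(N)$ for
which $\eta|V_t$ is degenerate. The line $L_t$ consists of all isotropic
3-spaces in $V_t$.
\end{lemma}

\begin{proof}
A 4-space isotropic for $\sigma$ contains $v_\sigma$, because $\sigma$ is
symplectic on $V/kv_\sigma$. Hence no 4-space is isotropic for the whole
net. So $\eta|V_t\ne0$, and $V_t$ determines $t$. If $\eta|V_t$ has rank
2, its isotropic 3-spaces are those containing its radical, and they form
a line.

Conversely, a line on $Y$ has the form $\{U\mid U_2\subset U\subset U_4\}$
with $\dim U_i=i$ and $\eta(U_2,U_4)=0$. Then
$\eta(\Lambda^2U_4)\subset kt$ for some $t$. So $U_4$ is isotropic for all
$\sigma\in\ell_t$, and therefore $U_4=V_t$.
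\end{proof}

\begin{lemma}\label{hex}
For $U\in Y$ the scheme $\Gamma_U=v^{-1}\PP(U)$ has length 6, and the
space of cubics through it is $U^\perp\subset I_3$. The reduced schemes
among the $\Gamma_U$ are exactly the polar hexagons of $F$.
\end{lemma}

\begin{proof}
In a basis adapted to $U$ the matrix $\eta$ has a $3\times3$ block of
zeros. The four pfaffians which span $U^\perp$ are the maximal minors of
the adjacent $3\times4$ block. A common factor of four independent cubics
would be linear, which \eqref{three} excludes. By the Hilbert--Burch
theorem they generate the saturated ideal of a scheme of length 6. If it
is reduced, then $f=\sum\lambda_i\sigma_i^4$ by apolarity. No $\lambda_i$
vanishes, since five points lie on a conic and $I_2=0$.

Let $\Gamma=\{\sigma_1,\dots,\sigma_6\}$ be a polar hexagon. Then
$I_\Gamma\subset I$, so $\Gamma$ lies on no conic. Hence $I_\Gamma$ is
generated by four cubics, the minors of the matrix of their three linear
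syzygies. The annihilator $U\subset V$ of these cubics is the span of the
$v_{\sigma_i}$. The syzygies form a 3-space $U'\subset V$ with
$\eta(U',U)=0$. Their matrix drops rank at $\sigma_i$, which means that
$v_{\sigma_i}\in U'$. So $U=U'$ is isotropic and $\Gamma=\Gamma_U$.
\end{proof}

\begin{proposition}\label{dim}
For every $\sigma$ the scheme $Y_\sigma=\{U\in Y\mid v_\sigma\in U\}$ is a
conic. The scheme $Y$ is a local complete intersection of pure dimension
3 and degree 22, with $\omega_Y=\cO_Y(-1)$.
\end{proposition}

\begin{proof}
The map $\eta(v_\sigma,\cdot)\colon V\to N$ has rank 2, since $v$
contracts no line. Let $K$ be its kernel. Then $Y_\sigma$ is cut out of
the quadric $\GG(2,K/kv_\sigma)\subset\PP^5$ by three linear equations.
So it is a conic, or it contains infinitely many lines. But
$L_t\subset Y_\sigma$ implies $V_t\subset K$, hence
$\ell_t\subset v^{-1}\PP(K)$. This proper closed subset of the plane
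contains only finitely many lines.

Since $\Gamma_U$ is never empty, the conics cover $Y$, and $\dim Y\le3$.
On the other hand $Y$ is the zero scheme of a section of
$N\otimes\Lambda^2\cU^*$, where $\cU$ is the tautological subbundle. This
bundle has rank 9 and determinant $\cO(6)$, while $\GG(3,V)$ has
dimension 12 and canonical bundle $\cO(-7)$. This gives all claims except
the degree. In terms of Schubert classes $c_3(\Lambda^2\cU^*)=s_{21}$, and
\begin{align*}
s_{21}^2&=s_{42}+s_{411}+s_{33}+2s_{321}+s_{222},\\
s_{21}s_1^3&=3s_{42}+3s_{411}+2s_{33}+6s_{321}+2s_{222}.
\end{align*}
Here $s_{411}$ is dual to $s_{33}$, and the other classes are self-dual.
So the degree is $3+2+3+12+2=22$.
\end{proof}

\begin{theorem}\label{ab}
If $Y$ is smooth, then it is a prime Fano 3-fold of genus 12, and
$Y\cong VSP(F,6)$.
\end{theorem}

\begin{proof}
Define $Z\subset Y\times\PP(N^*)$ by the condition $v_\sigma\in U$. It is
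finite and flat over $Y$ with fibres $\Gamma_U$, and it is a conic bundle
over $\PP(N^*)$. Its components have dimension 3, so each of them
dominates $\PP(N^*)$. In characteristic 0 the members of a covering
family of rational curves have anticanonical degree $\ge2$. Hence $Y$ is
not covered by lines, and the general $Y_\sigma$ is smooth. So $Z$ is
irreducible and generically reduced. It follows that $Y$ is irreducible
and that the general $\Gamma_U$ is reduced. The morphism
$U\mapsto\Gamma_U$ is a closed embedding, because taking the cubics
through $\Gamma_U$ recovers $U$. By Lemma \ref{hex} its image is
$VSP(F,6)$.

Let $D$ be a line bundle on $Y$ of degree 0 on the conics. By Lemma
\ref{lines} the lines are parametrized by the zeros of one pfaffian on
$\PP(N)$, a connected set. So $D$ has the same degree on all lines, and
hence degree 0 on every component of every $Y_\sigma$. Its pull-back to
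$Z$ therefore comes from a bundle $\cO(m)$ on $\PP(N^*)$. The hexagons
$\Gamma_U$ move as $U$ runs through a general conic. So the preimage of
this conic in $Z$ contains a curve which is not contracted in $\PP(N^*)$.
On it $D$ has degree 0. Thus $m=0$, and $D$ is numerically trivial. Hence
$Y$ has Picard number 1. The Picard group of a Fano manifold is free, and
22 is cube free, so $\cO_Y(1)$ is a generator.
\end{proof}

\begin{corollary}\label{general}
A general $\eta$ and a general $F$ give prime Fano 3-folds of genus 12.
\end{corollary}

\begin{proof}
Forms of rank $\le4$ have codimension 3 in $\Lambda^2V^*$, so a general
$\eta$ is regular. Since $\Lambda^2V^*$ generates $\Lambda^2\cU^*$, its
zero scheme is smooth by Bertini's theorem.

It remains to see that $\eta\mapsto F$ is dominant. Let $\eta,\eta'$ have
the same quartic. After a change of basis of $V$ they have the same map
$v$, and so the same linear syzygies. Hence
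$\eta'=\eta(g\,\cdot,\cdot)$ with $g\in GL(V)$. Every $v_\sigma$ is an
eigenvector of $g$, so $g$ is a scalar. Thus the fibres of
$\eta\mapsto F$ are $GL(V)$-orbits, and the image in $\PP^{14}$ has
dimension at least $63-49=14$.
\end{proof}

\section{Vector bundles and the Grassmannian model}

Let $X$ be a prime Fano 3-fold of genus 12. By the Lefschetz principle we
may take $k=\mathbb C$. The bundle $\cO_X(1)$ is very ample (Iskovskikh,
see \cite{IP}). By the Noether--Lefschetz theorem \cite{Moi} a very
general hyperplane section $S$ is a K3 surface with
$\Pic S=\mathbb Z\cdot\cO_S(1)$.

The degree of a sheaf on $X$ or $S$ is the integer $d$ such that its
determinant is $\cO(d)$. Stable means slope stable; see \cite{HL} for the
basic properties. A sheaf on $S$ has \emph{type} $(r,d,s)$ if it has rank
$r$, degree $d$ and Euler characteristic $r+s$. Types are additive, and
Riemann--Roch reads
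$$\chi(\cF,\cF')=rs'+r's-22dd'.$$
A stable sheaf is simple, so $\chi(\cF,\cF)\le2$ by Serre duality. This
is Mukai's inequality
\begin{equation}\label{ineq}
s\le(11d^2+1)/r .
\end{equation}
Call a stable bundle \emph{rigid} if equality holds. Duals and twists of
rigid bundles are rigid, and so are line bundles.

\begin{lemma}\label{vanish}
Let $\cA,\cB$ be rigid bundles on $S$ of ranks $\alpha,\beta$ and degrees
$a,b$, with $\Delta=\alpha b-\beta a>0$. Suppose that
$\alpha\beta\le11$, or that $\alpha\beta\le22$ and $\Delta$ does not
divide $a+b$. Then $\Ext^1(\cB,\cA)=\Ext^1(\cA,\cB)=0$.
\end{lemma}

\begin{proof}
The two groups are dual. Suppose that $0\to\cA\to\cF\to\cB\to0$ does not
split. Refine the Harder--Narasimhan filtration of $\cF$ to one with
stable torsion free factors, of types $(r_i,d_i,s_i)$.

The first factor is saturated in $\cF$, hence locally free. If its slope
were $\ge b/\beta$, it would not lie in $\cA$. It would then map
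isomorphically to $\cB$ and split the sequence. If the last factor had
slope $\le a/\alpha$, then $\cA$ would map isomorphically to its double
dual, which again gives a splitting. So all slopes lie strictly between
$a/\alpha$ and $b/\beta$, and
$$m_i=\alpha d_i-ar_i,\qquad n_i=br_i-\beta d_i$$
are positive integers. From $\sum r_i=\alpha+\beta$ and $\sum d_i=a+b$ we
get
$$\sum_i\frac{m_in_i}{\alpha\beta r_i}
=\frac{a^2}\alpha+\frac{b^2}\beta-\sum_i\frac{d_i^2}{r_i}.$$
Add the inequalities \eqref{ineq} for the factors, and use
$\sum s_i=(11a^2+1)/\alpha+(11b^2+1)/\beta$. The result is
$$0<\frac1\alpha+\frac1\beta\le
\sum_i\frac1{r_i}\Bigl(1-\frac{11m_in_i}{\alpha\beta}\Bigr).$$
So $11m_in_i<\alpha\beta$ for some $i$. This is impossible for
$\alpha\beta\le11$. For $\alpha\beta\le22$ it forces $m_i=n_i=1$, and
then $\Delta d_i=bm_i+an_i=a+b$.
\end{proof}

\begin{lemma}\label{onS}
For $(r,s)=(3,4)$ and $(2,6)$ there is an exact sequence
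\begin{equation}\label{taut}
0\to\cU_r\to\cO^{r+s}\to\cQ_s\to0
\end{equation}
on $S$, where $\cU_r$ and $\cQ_s$ are rigid of types $(r,-1,s)$ and
$(s,1,r)$, and $H^0(\cO^{r+s})\to H^0(\cU_r^*)$ is bijective.
\end{lemma}

\begin{proof}
A smooth curve $C\in|\cO_S(1)|$ has genus $12=rs$. By the Brill--Noether
existence theorem \cite[V.1.1]{ACGH} it has a line bundle $B$ with
$h^0(B)\ge r$ and $h^1(B)\ge s$. Since $C$ generates $\Pic S$, every line
bundle on $C$ satisfies $h^0h^1\le12$ \cite{Laz}. So $h^0(B)=r$ and
$h^1(B)=s$, and neither $B$ nor $\omega_C\otimes B^{-1}$ has a base
point.

Let $\cU_r$ be the kernel of $H^0(B)\otimes\cO_S\to B$. It is a bundle of
type $(r,-1,s)$ without sections. The dual sequence
$0\to\cO_S^r\to\cU_r^*\to\omega_C\otimes B^{-1}\to0$ shows that $\cU_r^*$
is globally generated with $h^0=r+s$. This defines \eqref{taut}, and
$H^0(\cQ_s^*)=0$.

Both $\cU_r^*$ and $\cQ_s$ have degree 1, are globally generated, and
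admit no nonzero map to $\cO_S$. So their nonzero torsion free quotients
have degree $\ge1$, and they are stable. Equality holds in \eqref{ineq}.
\end{proof}

Lemma \ref{vanish} gives the following vanishings on $S$:
\begin{align}
H^1(\cU_r(n))=H^1(\cQ_s(n))=H^1(\cQ_s^*(n))&=0
  &&\text{for all }n,\label{v1}\\
H^1(\cU_2^*\otimes\cU_3(n))&=0&&\text{for all }n,\label{v2}\\
H^1(\cU_r^*\otimes\cQ_s(-n))&=0&&\text{for }n\ge1,\label{v3}\\
H^1(\cQ_4\otimes\cQ_4(-n))&=0&&\text{for }n\ge1.\label{v4}
\end{align}
In \eqref{v1} and \eqref{v2} the two slopes differ and $\alpha\beta\le6$.
In \eqref{v3} take $\cA=\cQ_s$ and $\cB=\cU_r(n)$. Then $\alpha\beta=12$
and $\Delta=12n-r-s>rn=a+b$. In \eqref{v4} take $\cA=\cQ_4$ and
$\cB=\cQ_4^*(n)$. Then $\alpha\beta=16$ and $\Delta=16n-8>4n=a+b$.

\begin{proposition}\label{extend}
The sequences \eqref{taut} extend to exact sequences of vector bundles on
$X$.
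\end{proposition}

\begin{proof}
The sequence defines a morphism $S\to\GG(r,r+s)$, under which the tangent
bundle pulls back to $\cU_r^*\otimes\cQ_s$. The obstruction to extending
such a morphism from the divisor $nS$ to $(n+1)S$ lies in the group
\eqref{v3}. So we obtain compatible bundles $\cQ^{(n)}$ on the schemes
$nS$, with $\cQ^{(1)}=\cQ_s$.

Let $R=\bigoplus_mH^0(\cO_X(m))$, and let $x\in R_1$ be the equation of
$S$. Then $R/xR=\bigoplus_mH^0(\cO_S(m))$. Put
$M^{(n)}=\bigoplus_mH^0(\cQ^{(n)}(m))$. By \eqref{v1} for $\cU_r$ the
module $M^{(1)}$ is a quotient of $R^{r+s}$. By \eqref{v1} for $\cQ_s$ it
has depth 3. The sequences
$$0\to\cQ_s(-n)\to\cQ^{(n+1)}\to\cQ^{(n)}\to0$$
and \eqref{v1} show that $M^{(n+1)}\to M^{(n)}$ is surjective, and
bijective in degrees $<n$. Let $M$ be the limit, taken degree by degree.
It vanishes in negative degrees. The exact sequences
$0\to M^{(n)}(-1)\xrightarrow{x}M^{(n+1)}\to M^{(1)}\to0$ give
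$$0\to M(-1)\xrightarrow{\ x\ }M\to M^{(1)}\to0 .$$
By Nakayama's lemma the map $R^{r+s}\to M^{(1)}$ lifts to a surjection
onto $M$. Moreover $M$ has depth $4=\dim R$. As $X$ is smooth, the sheaf
of $M$ is locally free by the Auslander--Buchsbaum formula. It is a
quotient of $\cO_X^{r+s}$ which extends $\cQ_s$, and the kernel extends
$\cU_r$.
\end{proof}

We keep the names $\cU_r,\cQ_s$ for the bundles on $X$. They are stable,
because their restrictions are. Write $V\otimes\cO_X$ for the middle term
when $r=3$. Since $H^0(X,\cU_3^*(-1))=0$ by stability, we have
$H^0(X,\cU_3^*)=V^*$. For any bundle $\cF$ on $X$, induction from
$n\ll0$ shows that the vanishing of $H^1(S,\cF(n))$ for all $n\le n_0$
implies that of $H^1(X,\cF(n))$ for all $n\le n_0$. Hence
\eqref{v1}--\eqref{v4} hold on $X$ too.

\begin{theorem}\label{grass}
The kernel $N^*$ of $\Lambda^2V^*\to H^0(X,\Lambda^2\cU_3^*)$ defines a
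regular net $\eta$, and $\cU_3$ defines an isomorphism
$X\cong\GG(3,V,\eta)$.
\end{theorem}

\begin{proof}
Write $\cU=\cU_3$ and $\cQ=\cQ_4$. There is an exact complex
$$0\to\Sym^3\cQ^*\to\Sym^2\cQ^*\otimes V^*\to\cQ^*\otimes\Lambda^2V^*
\to\Lambda^3V^*\otimes\cO_X\to\cO_X(1)\to0 .$$
We have $H^1(\cQ^*)=0$ by \eqref{v1}, and
$H^2(\Sym^2\cQ^*)=H^1((\Sym^2\cQ)(-1))^*=0$ by \eqref{v4}. Symmetric
powers of a stable bundle are semistable in characteristic 0 \cite{HL}.
As $\Sym^3\cQ$ has slope $3/4$, also
$H^3(\Sym^3\cQ^*)=H^0((\Sym^3\cQ)(-1))^*=0$. So
$\Lambda^3V^*\to H^0(\cO_X(1))$ is onto, and $X\to\GG(3,V)$ is an
embedding.

The bundle $\Lambda^2\cU^*=\cU(1)$ has type $(3,2,15)$ on $S$. It has no
higher cohomology there, by \eqref{v1} and stability. Since
$H^0(X,\cU)=0$, we get
\begin{equation}\label{eighteen}
h^0(X,\Lambda^2\cU^*)\le18 .
\end{equation}
Thus $\dim N^*\ge21-18=3$. A nonzero $\sigma\in N^*$ induces a map
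$\cU\to\cQ^*$, which is nonzero because the fibres of $\cU$ span $V$. The
slope of its image lies in $[-1/3,-1/4]$, so the image has rank 3. At a
general point of $X$ the matrix of $\sigma$ thus has a $3\times3$ block
of zeros next to a block of rank 3. So $\sigma$ has rank 6. Forms of
smaller rank have codimension 3, hence $\dim N^*=3$, and $\eta$ is
regular.

Now $X\subset\GG(3,V,\eta)$. By Proposition \ref{dim} the larger scheme
is Cohen--Macaulay of pure dimension 3 and has the same degree as $X$. So
the two are equal.
\end{proof}

\section{Nets of quadrics and twisted cubics}

We use the description of $H$ by Ellingsrud, Piene and Str\o mme
\cite{EPS}. The variety $H$ is smooth of dimension 12. Its points are the
spans of the $2\times2$ minors of those $2\times3$ matrices over $W$ whose
minors are independent. These matrices form a principal bundle over $H$
for the 12-dimensional group $(GL_2\times GL_3)/k^*$.

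We view $a\in\Sym^2W^*$ as a symmetric map $W\to W^*$, $w\mapsto aw$.

\begin{proposition}\label{integral}
Suppose that every nonzero quadric in $q$ has rank $\ge3$. Then the
scheme $H(q)$, if not empty, is integral of dimension 3.
\end{proposition}

\begin{proof}
Every pencil of conics has a singular member. So the hypothesis gives:
\begin{itemize}
\item[$(*)$] a quadric in $\PP(q)$ has at most one singular point, and a
point of $\PP(W)$ is singular on at most one quadric in $\PP(q)$.
\end{itemize}

First we show that each point of $H(q)$ has a matrix whose first row has
independent entries. Otherwise the rows span a pencil of non-injective
maps $k^3\to W$. By Kronecker's normal form \cite[Ch.~XII]{Gan} the matrix
is then equivalent to one with a zero column, or to
$$\begin{pmatrix}x&0&y\\0&x&z\end{pmatrix}\quad\text{or}\quad
\begin{pmatrix}x&y&0\\0&x&y\end{pmatrix}.$$
A zero column makes the minors dependent. In the second case
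$x^2,xy,xz\in V_q$. So the linear forms $ax$, $a\in q$, span at most a
line, contrary to $(*)$. In the third case all quadrics of $q$ contain
the line through $x$ and $y$. In the $\PP^6$ of quadrics through a line
the pairs of planes form a 4-fold. It meets $\PP(q)$, contrary to the
hypothesis.

Let $\Omega$ be the scheme of matrices with rows $w,w'\in W^3$ such that
$w_1,w_2,w_3$ are independent and the minors lie in $V_q$. It is defined
by nine equations, linear in $w'$, so its components have dimension
$\ge15$. For given $w$, a linear relation between the equations is a
triple $(a_1,a_2,a_3)\in q^3$ with
\begin{equation}\label{toe}
a_iw_j=a_jw_i\qquad\text{for all }i,j.
\end{equation}
This system is invariant under the simultaneous action of $GL_3$ on both
triples.

If one triple in a solution of \eqref{toe} is independent, then the other
is independent or zero. Indeed, let $w$ be independent and $a$ dependent.
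We may assume $a_3=0$. Then $a_1w_3=a_2w_3=0$, so by $(*)$ we may also
assume $a_2=0$. Now $a_1w_2=a_1w_3=0$, and $a_1=0$ by $(*)$. The argument
is symmetric in $a$ and $w$.

Hence, for fixed independent $w$, the solutions $a$ form a vector space of
$3\times3$ matrices whose nonzero members are invertible. Its dimension is
at most 1. For a fixed basis $a$ of $q$, the solutions $w$ form a vector
space of $4\times3$ matrices whose nonzero members have rank 3. Its
dimension is at most 2, since smaller rank occurs in codimension 2.
Taking the scaling of $a$ into account, the $w$ which admit a relation
form a set of dimension $\le9+2-1=10$. The part of $\Omega$ above this set
has dimension $\le10+4<15$. Above the complement $\Omega$ is a vector
bundle of rank 3.

So $\Omega$ is an irreducible and generically reduced complete
intersection of dimension 15, hence integral. An open part of it maps
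smoothly onto $H(q)$ with fibres of dimension 12.
\end{proof}

\begin{theorem}\label{cubics}
Let $X\subset\GG(3,V)$ be as in Theorem \ref{grass}. There are a net $q$
and an isomorphism $V\cong V_q$ under which $X=H(q)$ as schemes.
\end{theorem}

\begin{proof}
Put $W^*=\Hom_X(\cU_2,\cU_3)$. By \eqref{v2} and stability it restricts
isomorphically to $\Hom_S(\cU_2,\cU_3)$, whose dimension is
$\chi(\cU_2,\cU_3)=8+18-22=4$. The universal map $\cU_2\to\cU_3\otimes W$
is a family of $2\times3$ matrices over $W$. Both bundles have
determinant $\cO(-1)$, so the minors define a map
$\cU_3\to\Sym^2W\otimes\cO_X$. Since $H^0(\cU_3^*)=V^*$, it is the
restriction of a linear map
$$\mu\colon V\to\Sym^2W .$$

Let $0\ne\xi\in W^*$. The slope of the image of $\xi$ lies in
$[-1/2,-1/3]$, so $\xi$ is injective. The saturation of $\xi(\cU_2)$ in
$\cU_3$ has degree $\le-1$ by stability. It therefore agrees with the
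reflexive sheaf $\xi(\cU_2)$ in codimension one, hence everywhere. The
section $\mu^*(\xi^2)\colon\cU_3\to\cO_X$ is the wedge product with
$\Lambda^2\xi$. So it is nonzero, and its kernel is $\xi(\cU_2)$. As
$\cU_2$ is simple, $\mu^*(\xi^2)$ determines $\xi$ up to a scalar.

Thus $q=\ker\mu^*$ contains no $\xi^2\ne0$, and no $\xi^2-\xi'^2$ with
$\xi,\xi'$ independent. That is, it contains no quadric of rank 1 or 2.
These quadrics have codimension 3 in $\Sym^2W^*$, so $\dim q\le3$. But
$\dim q\ge10-7$. Hence $q$ is a net and $\mu\colon V\cong V_q$. By
construction $X\subset H(q)$, and Proposition \ref{integral} gives
equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The three isomorphisms are Theorems \ref{grass}, \ref{ab} and
\ref{cubics}. General $\eta$ and $F$ are treated in Corollary
\ref{general}. In particular some $X$ exists, and $X=H(q_0)$ for some
$q_0$. Each $H(q)$ is locally defined by nine equations in the smooth
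12-fold $H$, and $H(q_0)$ is smooth of dimension 3. So the $H(q)$ form a
smooth projective family near $q_0$. The nearby members are connected
Fano 3-folds of degree 22 with $b_2=1$, hence prime of genus 12.
\end{proof}

\section{Lines and the Scorza map}

For a theta characteristic $\vartheta$ without sections on a smooth plane
quartic put
$$T_\vartheta=\{(a,b)\mid h^0(\vartheta(a-b))>0\}.$$
This correspondence misses the diagonal. We recall the two classical
sources of such $\vartheta$.

For a general net $q$ the discriminant $S_q\subset\PP(q)$ is smooth, and
the cokernel of $W\otimes\cO(-1)\to W^*\otimes\cO$ is $\vartheta_q(1)$.
Every smooth quartic with an even theta characteristic arises in this way
from a net which is unique up to $GL(W)$; see \cite{Bea}.

A plane cubic is anharmonic if it lies in the orbit closure of the Fermat
cubic. This is a hypersurface of degree 4, given by the Aronhold
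invariant. For a quartic $F=\{f=0\}$ put
$$S_F=\{t\in\PP(N)\mid t(f)\text{ is anharmonic}\},\qquad
T_F=\{(t,t')\mid\rank tt'(f)\le1\}.$$
If $S_F$ is a smooth quartic, there is a unique even theta characteristic
$\vartheta_F$ with $T_F=T_{\vartheta_F}$ \cite[7.6]{DK}. The Scorza map is
$F\mapsto(S_F,\vartheta_F)$.

\begin{lemma}\label{scorza}
Let $F$ be the quartic of a regular net $\eta$. The lines on
$\GG(3,V,\eta)$ are the $L_t$ with $t\in S_F$. Distinct lines $L_t$ and
$L_{t'}$ meet if and only if $(t,t')\in T_F$.
\end{lemma}

\begin{proof}
The cubics $g$ with $t'(g)\in k\sigma^2$ for some $t'\in\PP(N)$ and
$\sigma\in\PP(N^*)$ form an irreducible closed set. Its general member is
a cube plus a binary cubic. So it is the set of anharmonic cubics.

Let $g=t(f)$, and consider the three conics which annihilate it. If $g$
is anharmonic, they include $t'l_1$ and $t'l_2$, where $l_1,l_2$ span
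$\ker\sigma$. So they have a linear syzygy. Conversely, if they have a
linear syzygy, they are not a regular sequence and have a common zero
$\sigma$. By duality $\sigma^2$ is then a derivative of $g$.

A linear syzygy of these conics is one of $I_3\cap tT_2=V_t^\perp$, that
is, a vector $u\ne0$ with $\eta(u,V_t)=0$. Such a $u$ lies in $V_t$,
because $V_t$ is maximal isotropic for any form in $\ell_t$. So
$t\in S_F$ if and only if $\eta|V_t$ is degenerate, and Lemma \ref{lines}
applies.

For $t\ne t'$ the space $V_t^\perp\cap V_{t'}^\perp=I_3\cap tt'T_1$ has
dimension $3-\rank tt'(f)$. So $\dim(V_t\cap V_{t'})=4-\rank tt'(f)$. This
intersection is isotropic, since $kt\cap kt'=0$. The second claim
follows.
\end{proof}

From now on $q$ is general, $V=V_q$ and $X=H(q)$. For the net $q_0$ of
Section 4, the inequality \eqref{eighteen} holds, and the kernel of
$\Lambda^2V^*\to H^0(X,\Lambda^2\cU^*)$ is a regular net $N^*$. By
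semicontinuity both facts hold for $q$. Comparing degrees as before gives
$X=\GG(3,V,\eta)\cong VSP(F,6)$.

Schreyer describes $\eta$ by means of the syzygies of the ring
$A=\Sym W/(V)$ and of a bundle $\cE$ on $\PP^3=\PP(W^*)$. We derive what
is needed about them. For general $q$ the system \eqref{toe} has no
solution with $a$ a basis and $w\ne0$. Indeed, take $a_3$ to be the unit
matrix. The system then says that $w_i=a_iw_3$ and $[a_1,a_2]w_3=0$. The
commutator of two general symmetric $4\times4$ matrices is invertible, as
one sees with $2\times2$ blocks. So the nine equations of $\Omega$ are
independent for every independent triple $w$.

Let $\Sigma\subset V\otimes W$ be the space of linear syzygies of $V$. Its
dimension is at least $28-20=8$. Let $\cF$ be the kernel of the
surjection $V\otimes\cO(-2)\to\cO$, a bundle of rank 6. At the point
$w_1=w_2=w_3=0$ the kernel of $\Sigma\otimes\cO(-3)\to\cF$ consists of the
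relations $\sum p_iw_i=0$ with $p_i\in V$. By the Koszul complex the
$p_i$ are the minors of a matrix $(w,w')\in\Omega$, with $w'$ unique
modulo $kw$. So this kernel has dimension 2 at every point. Hence
$\dim\Sigma=8$, the ring $A$ has Hilbert function $(1,4,3)$, and the exact
sequence
\begin{equation}\label{inst}
0\to\cE(-5)\to\Sigma\otimes\cO(-3)\to\cF\to0
\end{equation}
defines a rank 2 bundle $\cE$ with $c_1=0$. Since $\cE\cong\cE^*$,
dualizing gives a resolution
$0\to\cO(-5)\to\cO(-3)^7\to\cO(-2)^8\to\cE\to0$. So $H^0(\cE(1))=0$.

We have $H^2(\cE(n-5))=H^1(\cF(n))=A_n$. By Serre duality
$$H^1(\cE(-1))=q,\qquad H^1(\cE)=W^*,$$
and multiplication by $w\in W$ is $a\mapsto aw$. Thus the plane $\{w=0\}$
is \emph{unstable}, meaning that the restriction of $\cE$ to it has a
section, if and only if $w$ is the vertex of a quadric in $q$. By
\eqref{inst}, $H^1(\cE(-1))$ is also the space $\Tor_2(A,k)_4$ of
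quadratic syzygies of $V$ modulo multiples of linear ones. Sending
$p\wedge p'$ to the class of the Koszul syzygy of $p$ and $p'$ defines
$$\eta_q\colon\Lambda^2V\to\Tor_2(A,k)_4=q .$$

\begin{theorem}\label{circle}
For general $q$ there is an isomorphism $N\cong q$ under which
$\eta=\eta_q$, $S_F=S_q$ and $\vartheta_F=\vartheta_q$. This curve is
isomorphic to the curve of unstable planes of $\cE$ and to the Hilbert
scheme of lines on $X$. The correspondence $T_F=T_{\vartheta_q}$ consists
of the pairs of distinct lines which meet.
\end{theorem}

\begin{proof}
\emph{The curves.} Let $w_a$ be the vertex of $a\in S_q$. The map
$a\mapsto w_a$ is given by the complete linear system of
$\vartheta_q(1)$. This bundle is very ample because
$h^0(\vartheta_q)=0$. So $S_q$ is isomorphic to the curve of unstable
planes.

By $(*)$ the space $P_a=\{r\in W\mid w_ar\in V\}$ has a basis $r_1,r_2$.
The space $V\cap P_aW$ has dimension $\ge7-3=4$. If $p=b_1r_1+b_2r_2$
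lies in it, then $w_ar_1$, $w_ar_2$ and $p$ are, up to sign, the minors
of
$$\begin{pmatrix}r_2&-r_1&0\\b_1&b_2&w_a\end{pmatrix}.$$
So the 3-spaces between $w_aP_a$ and $V\cap P_aW$ form a linear space in
$X$. It is a line $L_a$, since the degree of a surface in $X$ is divisible
by 22. The line determines $w_aP_a$, hence $w_a$ and $a$. By Lemma
\ref{scorza} we get an injective morphism $j\colon S_q\to S_F$.

The set $S_F$ is not the whole plane, for a 2-dimensional family of lines
would cover $X$ or fill a plane. So $S_F$ is a quartic which contains a
curve of geometric genus 3. Hence it is smooth and $j$ is an isomorphism.
Both curves are canonically embedded, so $j$ comes from a linear
isomorphism $j\colon q\to N$.

\smallskip
\emph{The theta characteristics.} Let $a\ne b$. If $L_a$ meets $L_b$,
then $w_aP_a$ and $w_bP_b$ lie in a common 3-space. So they share a
quadric, and $w_aw_b\in V$. Conversely, let $w_aw_b\in V$. Then
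$w_b\in P_a$ and $w_a\in P_b$, and the 3-space $w_aP_a+w_bP_b$ lies on
both lines.

Fix $a$ and let $b$ vary in $S_q$. The linear forms
$c\mapsto c(w_a,w_b)$ define a nonzero map
$(q/ka)\otimes\cO\to\vartheta_q(1)$, which vanishes exactly where
$w_aw_b\in V$. At $b$ it kills the class of $b$. So it factors through
the quotient $\cO(1)(-a)$ which defines the projection from $a$. It is
therefore a section of $\vartheta_q(a)$. As $h^0(\vartheta_q(a))=1$, its
zeros are the $b$ with $(a,b)\in T_{\vartheta_q}$. By Lemma \ref{scorza},
$j$ carries $T_{\vartheta_q}$ to $T_F$, and hence $\vartheta_q$ to
$\vartheta_F$.

\smallskip
\emph{The nets.} The Koszul syzygies between the minors of a $2\times3$
matrix are combinations of its rows. So $\eta_q$ vanishes on
$\Lambda^2U$ for all $U\in X$, and $\eta_q=\lambda\circ\eta$ for a linear
map $\lambda\colon N\to q$.

Suppose that $\lambda=0$. Then the Koszul map
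$\Lambda^2V\otimes\cO(-4)\to\cF$ lifts to $\Sigma\otimes\cO(-3)$. The lift
kills the image of $\Lambda^3V\otimes\cO(-6)$, because $H^0(\cE(1))=0$.
So it descends to $\cF$ and splits \eqref{inst}. This contradicts
$H^1(\cF)=k$. Hence $\lambda\ne0$.

Complete $w_ar_1,w_ar_2$ by $p,p'$ to a basis of $V\cap P_aW$. Then
$\eta(p\wedge p')$ represents $j(a)$. Linear syzygies express $w_ap$ and
$w_ap'$ in terms of $w_ar_1$ and $w_ar_2$. Modulo these, $w_a$ times the
Koszul syzygy of $p,p'$ is a syzygy of $w_ar_1$ and $w_ar_2$, hence a
multiple of a linear one. So $\eta_q(p\wedge p')w_a=0$, and
$\lambda j(a)\in ka$ by $(*)$. As this holds for all $a\in S_q$, the map
$\lambda j$ is a nonzero scalar. Thus $\lambda$ is the required
isomorphism.

\smallskip
\emph{The Hilbert scheme.} We have seen that $F$ determines
$(S_q,\vartheta_q)$, hence $q$. Quartics and nets of quadrics both have 6
moduli. So $F$ is general, and by the proof of Corollary \ref{general} so
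is $\eta$. The Hilbert scheme of lines is defined by $\eta(U_2,U_4)=0$ in
the variety of flags $U_2\subset U_4\subset V$. This is the zero scheme
of a general section of a globally generated bundle, so it is smooth. Its
bijective morphism $L_t\mapsto t$ to the smooth curve $S_F$ is an
isomorphism.
\end{proof}

\begin{corollary}\label{moduli}
The composition
$F\mapsto(S_F,\vartheta_F)\mapsto q\mapsto\eta_q\mapsto F$ is the identity
on an open set of quartics. Its steps, together with $q\mapsto H(q)$,
induce birational maps between the moduli spaces $\cM_3$ of curves of
genus 3, $\cM_{3,\vartheta^{ev}}$ of such curves with an even theta
characteristic, $\cM_q$ of nets of quadrics, and $\cM_{Fano}$ of prime
Fano 3-folds of genus 12. In particular the Scorza map is birational.
\end{corollary}

\begin{proof}
By the last step of the proof above, a general $F$ comes from a general
$q$. By Theorem \ref{circle} the pair $(S_F,\vartheta_F)$ returns this
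$q$, and $\eta_q$ returns $F$. This gives the first claim, and the
birationality of the first three spaces. By Theorem \ref{main} every $X$
is some $H(q)$. A general $X$ determines its curve of lines with the
incidence relation, hence $(S_q,\vartheta_q)$ and $q$.
\end{proof}

\end{document}
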